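\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\DeclareMathOperator{\tw}{tw}

\begin{document}
\title{The Ramsey numbers of $k$-uniform hypergraphs\\ upon edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ramsey number $R_k(H)$ of a $k$-uniform hypergraph $H$ is the least $N$ such that every red-blue coloring of the $k$-subsets of an $N$-set contains a monochromatic copy of $H$. Wigderson conjectured that deleting one edge from a graph changes its Ramsey number by at most a constant factor, and for graphs the change is at most quadratic.

We show that in high uniformity one edge can account for a tower whose height has the largest possible order. For every $h\ge1$, every $k\ge2^{17}h$ and every sufficiently large $n$, we construct a $k$-uniform hypergraph $H$ on $n$ vertices with an edge $e$ such that
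\[
R_k(H-e)=n\qquad\text{and}\qquad R_k(H)\ge\tw_h(n^{c}),
\]
where $\tw_h$ is the $h$-fold iterated exponential and $c>0$ depends only on $k$. We also obtain a jump from $n$ to $2^{n^c}$ for every $k\ge5$.
\end{abstract}

\section{Introduction}
A $k$-uniform hypergraph, or \emph{$k$-graph}, is a family of $k$-subsets of a finite vertex set. For $k$-graphs $F$ and $G$, let $R_k(F,G)$ be the least $N$ such that every red-blue edge-coloring of the complete $k$-graph $K_N^{(k)}$ has a red copy of $F$ or a blue copy of $G$. The \emph{Ramsey number} of $H$ is $R_k(H):=R_k(H,H)$. We write $H-e$ for the $k$-graph obtained by deleting the edge $e$ and keeping all vertices, and we set
\[
\tw_0(x):=x,\qquad \tw_{j+1}(x):=2^{\tw_j(x)}.
\]

Conlon, Fox, and Sudakov~\cite{CFS} studied how a Ramsey number responds to a small change in the target. They conjectured that deleting a vertex of a graph changes the Ramsey number by at most a constant factor, and proved this for dense graphs. Wigderson~\cite{W} disproved the general statement and conjectured that it becomes true when an edge is deleted instead. The analogous problems have been studied for Ramsey multiplicity~\cite{FW} and for chromatic Ramsey numbers~\cite{AGL}.

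For graphs, the change is always moderate. An elementary argument gives $R_2(H)\le2nR_2(H-v)$ for every vertex $v$ of an $n$-vertex graph $H$ (see~\cite{CFS,W}), and hence $R_2(H)\le2R_2(H-e)^2$ for every edge $e$. For hypergraphs, a general restriction comes from the theorem of Erd\H{o}s and Rado.

\begin{theorem}[\cite{ER}]\label{thm:ER}
For every $k\ge2$ there is a constant $C_k$ such that every $n$-vertex $k$-graph $H$ satisfies $R_k(H)\le\tw_{k-1}(C_kn)$.
\end{theorem}

Since $R_k(H-e)\ge n$, one edge accounts for at most $k-1$ exponentiations. In the other direction, one can build $K_n^{(k)}$ edge by edge and use the bound $R_k(K_n^{(k)})\ge\tw_{k-2}(c_kn^2)$ of Erd\H{o}s, Hajnal, and Rado~\cite{EHR}. By averaging, some edge causes a superpolynomial increase when $k\ge5$. A related counting argument appears in the work of Pavez-Sign\'e, Piga, and Sanhueza-Matamala~\cite{PPS}. However, averaging spreads a bounded number of exponentiations over $\binom nk$ edges, so it does not produce even one exponential jump. This leaves the following hypergraph form of the edge-deletion problem.

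\begin{question}\label{q}
Can deleting one edge from a $k$-graph change the tower height of its Ramsey number? If so, is the change in height bounded independently of $k$?
\end{question}

We answer both parts. The height can drop by an amount linear in $k$, and the Ramsey number can fall all the way to the number of vertices.

\begin{theorem}\label{thm:tower}
Let $h\ge1$ and $k\ge2^{17}h$ be integers. There is a constant $c=c(k)>0$ such that, for every sufficiently large $n$, some $n$-vertex $k$-graph $H$ has an edge $e$ with
\[
R_k(H-e)=n\qquad\text{and}\qquad R_k(H)\ge\tw_h(n^c).
\]
\end{theorem}

By Theorems~\ref{thm:ER} and~\ref{thm:tower}, the largest drop in height caused by one edge is $\Theta(k)$. We have not optimized the constant $2^{17}$. A second construction shows that an exponential jump already occurs in uniformity five.

\begin{theorem}\label{thm:five}
For every $k\ge5$ there is a constant $c=c(k)>0$ such that, for every sufficiently large $n$, some $n$-vertex $k$-graph $H$ has an edge $e$ with
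\[
R_k(H-e)=n\qquad\text{and}\qquad R_k(H)\ge2^{n^c}.
\]
\end{theorem}

We now outline the proofs. Apart from isolated vertices, $H$ is the disjoint union of a generalized hedgehog $G$ and a $k$-graph $F$ that contains $e$ and does not depend on $n$. Hedgehogs were introduced by Conlon, Fox, and R\"odl~\cite{CFR} and generalized by Dubroff, Gir\~ao, Hurley, and Yap~\cite{DGHY}. A lemma of Ji and Ma~\cite{JM} implies that $G$ has polynomial Ramsey number. If a coloring has no blue $G$, then many $\ell$-sets have essentially only red extensions, and these produce a red $F-e$. This gives the upper bound.

For the lower bound, we choose a family $\mathcal B$ of $\ell$-sets and color a $k$-set red exactly when it contains a member of $\mathcal B$. Colorings of this kind appear in~\cite{KR,CFR,JM}. The main task is to make $\mathcal B$ rigid, in the sense that every red copy of $F-e$ forces the missing edge to be blue. For Theorem~\ref{thm:tower}, we define $\mathcal B$ by iterating the first-difference map of the Erd\H{o}s--Hajnal stepping-up construction (see~\cite{EHR}). Each member of $\mathcal B$ carries a labeling that pairs up its vertices, and two members with a large intersection have almost the same labels there. For Theorem~\ref{thm:five}, we take the cyclic triangles of a random tournament, a family used by Erd\H{o}s and Hajnal~\cite{EH}.

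Theorems~\ref{thm:tower} and~\ref{thm:five} are proved in Sections~2 and~3, respectively. Section~4 lists the cases that remain open.

\section{Proof of Theorem \ref{thm:tower}}
We begin with a reduction that serves both theorems. For $t\ge\ell$ and $k>\ell$, the \emph{hedgehog} $G=G(t,\ell,k)$ has a body of $t$ vertices and, for each $\ell$-subset $A$ of the body, one edge formed by $A$ and $k-\ell$ vertices that lie in no other edge. It has $g:=t+(k-\ell)\binom t\ell$ vertices.

Given a red-blue coloring of $k$-sets and a color $\chi$, call an $\ell$-set $A$ \emph{$(\chi,g)$-blocked} if some set of fewer than $g$ vertices outside $A$ meets every edge of color $\chi$ containing $A$. If a $t$-set has no $(\chi,g)$-blocked $\ell$-subset, then it is the body of a copy of $G$ in color $\chi$, because the edges can be chosen greedily. We use the following result.

\begin{lemma}[Ji and Ma {\cite[Lemma 2]{JM}}]\label{lem:JM}
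Let $k,\ell,g$ be positive integers with $k\ge2\ell$, and let $|U|\ge2kg$. For every red-blue coloring of $\binom Uk$, there are a color $\chi$ and a set $X\subseteq U$ with $|X|\le2\ell(\ell+1)g$ such that no $\ell$-subset of $U\setminus X$ is $(\chi,g)$-blocked.
\end{lemma}

To \emph{substitute} an $\ell$-graph $T_2$ for a vertex $v$ of an $\ell$-graph $T_1$, replace $v$ by a copy of $T_2$, and replace each edge $A\ni v$ by the edges $(A\setminus\{v\})\cup\{x\}$ with $x\in V(T_2)$. Call an $\ell$-graph \emph{iterated} if it is obtained by substitutions from single edges and edgeless $\ell$-graphs. The next fact goes back to Erd\H{o}s and Hajnal~\cite{EH}. We include a proof, which follows the substitution argument of Alon, Pach, and Solymosi~\cite{APS}.

\begin{lemma}\label{lem:iterated}
If $T$ is a fixed iterated $\ell$-graph, then $R_\ell(T,K_t^{(\ell)})=t^{O(1)}$.
\end{lemma}

\begin{proof}
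This is clear for a single edge and for an edgeless $\ell$-graph. Suppose that $T$ arises by substituting $T_2$ for a vertex $v$ of $T_1$. Let $a=|V(T_1)|$ and $M_i=\max\{a,R_\ell(T_i,K_t^{(\ell)})\}$. Consider an $\ell$-graph on $N=M_1^aM_2$ vertices with no independent $t$-set. Every $M_1$-set contains $T_1$, so there are at least $\binom Na/\binom{M_1}a\ge(N/M_1)^a$ embeddings of $T_1$. At least $N/M_1^a=M_2$ of them coincide outside $v$. The images of $v$ under these embeddings span a copy of $T_2$, which completes a copy of $T$.
\end{proof}

Let $\mathcal B$ be a family of $\ell$-subsets of a set $\Omega$. We say that $\mathcal B$ \emph{supports} a $k$-graph $F$ if there is an injection $V(F)\to\Omega$ under which the image of every edge contains a member of $\mathcal B$.

\begin{lemma}\label{lem:reduction}
Let $\ell\ge2$ and $k\ge2\ell-1$. Let $T$ be an iterated $\ell$-graph, and let $F$ be a $k$-graph on $V(T)$ with an edge $e$ such that every edge of $F-e$ contains an edge of $T$. Then there is $\gamma>0$ such that, for all sufficiently large $n$ and $t=\lfloor n^\gamma\rfloor$, some $n$-vertex $k$-graph $H\supseteq F$ has the following properties.
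\begin{enumerate}
\item[(a)] $R_k(H-e)=n$.
\item[(b)] If $\mathcal B\subseteq\binom\Omega\ell$ does not support $F$ and every $t$-subset of $\Omega$ contains a member of $\mathcal B$, then $R_k(H)>|\Omega|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=G(t,\ell,k)$, $g=|V(G)|$ and $F'=F-e$. We first show that the disjoint union $G\sqcup F'$ has Ramsey number $t^{O(1)}$.

To bound $R_k(G)$, take a coloring of $K_N^{(k)}$ with $N>2kg+2t(4\ell^2g+1)$. Since $k-1\ge2(\ell-1)$, Lemma~\ref{lem:JM} applies with parameters $k-1$ and $\ell-1$ to the coloring $Q\mapsto$ (color of $Q\cup\{v\}$), for each vertex $v$. It gives a color $\chi_v$ and a set $X_v\not\ni v$ of at most $2\ell^2g$ vertices such that no $\ell$-set containing $v$ and avoiding $X_v$ is $(\chi_v,g)$-blocked. At least $N/2$ vertices have the same color $\chi_v=\chi$. On these vertices, join $u$ and $v$ when $u\in X_v$ or $v\in X_u$. This graph has average degree at most $4\ell^2g$, so it has an independent $t$-set. That set has no $(\chi,g)$-blocked $\ell$-subset. Hence $R_k(G)=t^{O(1)}$.

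To bound $R_k(F',G)$, let $M=R_\ell(T,K_t^{(\ell)})$ and take a coloring of $K_N^{(k)}$ with $N>gM^{\ell+1}$ and no blue $G$. Every $t$-set then contains a $(\mathrm{blue},g)$-blocked $\ell$-set. For each blocked set $A$, fix a set $X_A$ that blocks it. If $S$ is a uniformly random $M$-set, the expected number of pairs $(A,x)$ with $A\subseteq S$ blocked and $x\in X_A\cap S$ is at most
\[
N^\ell g\,(M/N)^{\ell+1}<1.
\]
Choose $S$ with no such pair. Every $k$-subset of $S$ that contains a blocked set is red. By the choice of $M$, the blocked subsets of $S$ contain a copy of $T$, and so $S$ contains a red $F'$. Lemma~\ref{lem:iterated} now gives $R_k(F',G)=t^{O(1)}$.

Next, we have
\[
R_k(G\sqcup F')\le\max\{R_k(G),R_k(F',G),R_k(F')\}+2g=t^{O(1)}.
\]
Indeed, remove a monochromatic $G$, say a red one. If a red $F'$ remains, we are done. Otherwise a blue $G$ remains, and after removing it we find a monochromatic $F'$, which must be blue.

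Choose $\gamma$ so that $R_k(G\sqcup F')\le n$ for $t=\lfloor n^\gamma\rfloor$ and large $n$. Let $H$ be obtained from $G\sqcup F$ by adding isolated vertices until there are $n$ vertices. Then (a) holds.

For (b), color a $k$-subset of $\Omega$ red if it contains a member of $\mathcal B$, and blue otherwise. There is no red $F$, because $\mathcal B$ does not support $F$. The body of any copy of $G$ contains a member of $\mathcal B$, and the corresponding edge is red, so there is no blue $G$. Thus there is no monochromatic $H$.
\end{proof}

We now construct $\mathcal B$. For the rest of this section, fix $h\ge1$ and $k\ge2^{17}h$, and set
\[
r:=4h+4,\qquad w:=\lfloor k/16\rfloor,\qquad\ell:=8w.
\]
Then $w\ge800r$ and $2\ell\le k\le17w$.

Let $m$ be a positive integer and let $\Omega_h=[m]$. For $j=h-1,\ldots,0$, let $\Omega_j$ be the set of binary strings whose positions are indexed by $\Omega_{j+1}$, listed in some fixed order. Thus $|\Omega_0|=\tw_h(m)$.

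For $j<h$, a nonempty set $B\subseteq\Omega_j$ and $x\in\Omega_j\setminus B$, let $\psi_B(x)$ be the shortest prefix of $x$ that is not a prefix of any member of $B$. For $x\in B$, put $\psi_B(x)=x$. For $\beta\in\Omega_j$, let $\delta_\beta(x)\in\Omega_{j+1}$ be the last position of $\psi_{\{\beta\}}(x)$. When $x\ne\beta$, this is the first position at which $x$ and $\beta$ differ.

\begin{definition}
Let $0\le i<h$. A \emph{frame of depth $i$} is a sequence $\Phi=(\beta_1,\ldots,\beta_i;B)$ with $\beta_j\in\Omega_{j-1}$, $B\subseteq\Omega_i$ and $1\le|B|\le2$. Its \emph{projection} and its \emph{labeling} are the maps
\[
\pi=\delta_{\beta_i}\circ\cdots\circ\delta_{\beta_1}\colon\Omega_0\to\Omega_i,
\qquad\varphi=\psi_B\circ\pi,
\]
where $\pi$ is the identity if $i=0$. The frame is \emph{thin} on $S\subseteq\Omega_0$ if no three elements of $S$ have the same label.
\end{definition}

For $j<i$, the \emph{truncation} of $\Phi$ to depth $j$ is $(\beta_1,\ldots,\beta_j;\{\beta_{j+1}\})$, and its truncation to depth $i$ is $\Phi$ itself. The label of a point under $\Phi$ is determined by its label under any truncation. Consequently, if $\Phi$ is thin on $S$, or labels $S$ injectively, then the same holds for all its truncations.

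\begin{definition}
An $\ell$-set $Z\subseteq\Omega_0$ is \emph{special} if there is a frame, called a \emph{witness} for $Z$, with the following properties.
\begin{enumerate}
\item[(i)] Each $x\in Z$ has the same label as exactly one other element of $Z$, its \emph{partner}.
\item[(ii)] There is a string $p$ such that $\pi(x)$ begins with $p0$ for $\ell/2$ elements $x\in Z$, and with $p1$ for the other $\ell/2$. These two sets are the \emph{halves} of $Z$.
\end{enumerate}
Let $\mathcal B$ be the family of special sets.
\end{definition}

Partners lie in the same half. Otherwise their common label would be a prefix of $p$, and then every element of $Z$ would have this label.

\begin{lemma}\label{lem:dense}
Every subset of $\Omega_0$ with at least $(2^\ell m)^{2^h}$ elements contains a special set.
\end{lemma}

\begin{proof}
Let $S$ be a nonempty set of strings in $\Omega_i$, where $i<h$. Choose a \emph{heavy string} $\beta\in S$ bit by bit, each time keeping at least half of the members of $S$ that extend the current prefix. The \emph{side classes} of $S$ are the nonempty fibers of $\delta_\beta$ on $S\setminus\{\beta\}$. If we start from $\{\beta\}$ and add the side classes from the last position to the first, then each addition at most doubles the size of the set. In particular,
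\begin{equation}\label{eq:log}
|\delta_\beta(S)|\ge\log_2|S|.
\end{equation}
Put $a=\ell/4$. The same observation shows that if $S$ has at most $u$ side classes, where $u\ge1$, and $|S|>2^au$, then at least $a$ side classes have two or more elements. Indeed, otherwise $|S|\le2^{a-1}(u+1)$.

Now let $u=\max_\beta|\delta_\beta(S)|$, and suppose that $|S|>2^\ell u^2$. Some side class of $S$ has more than $2^au$ elements. By the choice of the heavy string, there is therefore a string $p$ such that the sets $S^0$ and $S^1$ of members of $S$ beginning with $p0$ and $p1$ both have more than $2^au$ elements. For $\sigma\in\{0,1\}$, let $\beta^\sigma$ be a heavy string of $S^\sigma$, and choose two elements from each of $a$ side classes of $S^\sigma$. With $B=\{\beta^0,\beta^1\}$, the map $\psi_B$ is exactly two-to-one on the $\ell$ chosen strings. Hence, if $S=\pi(S_0)$ for some $S_0\subseteq\Omega_0$ and a projection $\pi$ of depth $i$, then choosing a preimage of each of these strings gives a special subset of $S_0$.

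Suppose that a nonempty set $S_0\subseteq\Omega_0$ has no special subset. We can then choose $\beta_1,\ldots,\beta_h$ successively so that the sets $S_{i+1}=\delta_{\beta_{i+1}}(S_i)$ satisfy $|S_i|\le2^\ell|S_{i+1}|^2$. Equivalently, $2^\ell|S_i|\le(2^\ell|S_{i+1}|)^2$. Since $|S_h|\le m$, we obtain $|S_0|<(2^\ell m)^{2^h}$.
\end{proof}

The next lemma is the source of rigidity. It says that a set almost determines any labeling of a given depth that is thin on it.

\begin{lemma}\label{lem:agree}
\leavevmode
\begin{enumerate}
\item[(a)] If two frames of the same depth are thin on $S$, then all but at most $r$ elements of $S$ have the same projection and the same label in both frames.
\item[(b)] Let $Z$ be special with a witness of depth $i$, and let $S\subseteq Z$ contain more than $r+2$ elements of each half. Then every frame that is thin on $S$ has depth at most $i$.
\end{enumerate}
\end{lemma}

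\begin{proof}
We first note that
\begin{equation}\label{eq:prefix}
\psi_B(z)\ne\psi_{B'}(z)\quad\Longrightarrow\quad
\psi_B(z)\in\psi_B(B')\ \text{ or }\ \psi_{B'}(z)\in\psi_{B'}(B).
\end{equation}
Both strings are prefixes of $z$, so we may assume that $\psi_B(z)$ is the shorter one. It is then a prefix of some $\beta'\in B'$. Every string with this prefix has the same image under $\psi_B$ as $z$, so $\psi_B(z)=\psi_B(\beta')$.

For (a), let $i$ be the common depth, and let $\varphi_j$ and $\varphi'_j$ be the labelings of the two truncations to depth $j$. If $\varphi_j(x)=\varphi'_j(x)$ for all $j\le i$, then $x$ has the same projection and label in both frames. Otherwise, let $j$ be the first index at which they differ. The two projections of $x$ to $\Omega_j$ are equal. Let $B$ and $B'$ be the final sets of the two truncations to depth $j$. By~\eqref{eq:prefix} and thinness, there are at most $2|B'|+2|B|$ such elements $x$ for this $j$. This bound is $4$ when $j<i$ and at most $8$ when $j=i$. The total is at most $4i+8\le r$.

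For (b), suppose that a frame of depth greater than $i$ is thin on $S$. Its truncation to depth $i$ is thin on $S$ and has a final set $\{\beta\}$. Let $p$ be as in the definition of a special set. At least one of $p0$ and $p1$ is not a prefix of $\beta$, and $\psi_{\{\beta\}}$ is constant on the strings extending it. By (a), at least three elements of $S$ in the corresponding half have the same projection under the truncation as under the witness. These three elements share a label in the truncation, a contradiction.
\end{proof}

We next define $F$. Take pairwise disjoint sets $e$, $W$ and $D$ such that, with $U=e\cup W$,
\[
|e|=k,\qquad|W|=\ell-w,\qquad|D|=\tw_h\bigl(k+h|U|2^{|U|}\bigr).
\]
Partition $e$ into nonempty parts $E_1,\ldots,E_w$, each of size at most $17$. Let $T$ be the $\ell$-graph on $U\cup D$ with edges
\[
W\cup\{x_1,\ldots,x_w\},\qquad x_1\in E_1,\ \ldots,\ x_w\in E_w.
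\]
It is a complete $\ell$-partite $\ell$-graph together with isolated vertices, so it is iterated. Let $F$ be the $k$-graph on $U\cup D$ with
\[
E(F)=\{e\}\cup\Bigl\{X\cup D':X\in E(T),\ D'\in\tbinom D{k-\ell}\Bigr\}.
\]
Neither $T$ nor $F$ depends on $m$.

\begin{lemma}\label{lem:rigid}
The family $\mathcal B$ does not support $F$.
\end{lemma}

\begin{proof}
Suppose otherwise, and identify $V(F)$ with a subset of $\Omega_0$ in which every edge of $F$ contains a special set.

\smallskip
\emph{Step 1. There is $D'\in\binom D{k-\ell}$ such that every special subset of $U\cup D'$ has at most $3r$ elements in $D'$.}

Applying~\eqref{eq:log} $h$ times, we find $\beta_1,\ldots,\beta_h$ and a set $D^*\subseteq D$ of size $k+h|U|2^{|U|}$ on which $\delta_{\beta_h}\circ\cdots\circ\delta_{\beta_1}$ is injective. For each $i<h$, the labeling $\lambda_i$ of the frame $(\beta_1,\ldots,\beta_i;\{\beta_{i+1}\})$ is then injective on $D^*$.

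For each $i<h$ and each $S\subseteq U$ on which some frame of depth $i$ is thin, fix one such frame, with labeling $\varphi_{S,i}$. Let $\Lambda_i=\bigcup_S\varphi_{S,i}(S)$, so that $|\Lambda_i|\le|U|2^{|U|}$. At least $k$ elements $d\in D^*$ satisfy $\lambda_i(d)\notin\Lambda_i$ for all $i$. Let $D'$ consist of $k-\ell$ of them.

Let $Z'\subseteq U\cup D'$ be special, with a witness of depth $i$ and labeling $\varphi$. By Lemma~\ref{lem:agree}(a), $\varphi$ agrees with $\varphi_{Z'\cap U,i}$ on $Z'\cap U$ and with $\lambda_i$ on $Z'\cap D'$, apart from at most $r$ exceptional elements in each set. The label of a nonexceptional element of $Z'\cap D'$ differs from the label of every other nonexceptional element, so its partner is exceptional. Hence $|Z'\cap D'|\le r+2r$.

\smallskip
\emph{Step 2. We choose two edges of $T$ by examining a special subset of $e$.}

Let $Z\subseteq e$ be special, with a witness $\Phi$ of depth $i$. Choose one representative from each pair of partners. Each half of $Z$ has $\ell/4=2w$ representatives. At most $w$ of them are the only representative of that half in their part $E_s$. So, for each half, at least $w/17\ge46r$ parts contain two representatives of that half.

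Select $23r$ such parts for the first half and $23r$ other such parts for the second half. In each selected part, take two representatives of the corresponding half, and put one in $Y_1$ and the other in $Y_2$. Then $Y_1$ and $Y_2$ are disjoint, each has $23r$ elements in each half of $Z$, and $\Phi$ labels $Y_1\cup Y_2$ injectively.

Let $W^*$ consist of $W$ and one vertex from each unselected part. For $a\in\{1,2\}$, the set $X_a=W^*\cup Y_a$ is an edge of $T$. Hence $X_a\cup D'$ is an edge of $F$ and contains a special set $Z_a$. Fix a witness for $Z_a$, with depth $i_a$ and labeling $\varphi_a$. Since $|Z_a|=|X_a|$, Step~1 gives
\begin{equation}\label{eq:close}
|X_a\setminus Z_a|=|Z_a\setminus X_a|\le3r.
\end{equation}

\smallskip
\emph{Step 3. We have $i_1=i_2\le i$.}

The set $Y_1\cap Z_1$ has at least $20r$ elements in each half of $Z$, and the witness for $Z_1$ is thin on it. Lemma~\ref{lem:agree}(b) gives $i_1\le i$. By~\eqref{eq:close}, the set $Z_1\cap Z_2$ omits at most $3r+46r+3r=52r$ elements of each $Z_a$, while each half of $Z_a$ has $4w\ge3200r$ elements. Both witnesses are thin on $Z_1\cap Z_2$, so Lemma~\ref{lem:agree}(b) gives $i_2\le i_1$ and $i_1\le i_2$.

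\smallskip
\emph{Step 4. We follow partners to reach a contradiction.}

Let $\varphi$ be the labeling of the truncation of $\Phi$ to depth $i_1$. It is injective on $Y_1\cup Y_2$. By Lemma~\ref{lem:agree}(a), each of the identities
\[
\varphi_1=\varphi\ \text{ on }Y_1\cap Z_1,\qquad
\varphi_2=\varphi\ \text{ on }Y_2\cap Z_2,\qquad
\varphi_1=\varphi_2\ \text{ on }Z_1\cap Z_2
\]
fails for at most $r$ elements. Let $K$ consist of all these elements and of the symmetric differences $X_1\triangle Z_1$ and $X_2\triangle Z_2$. By~\eqref{eq:close}, we have $|K|\le15r$.

Let $x\in Y_1\setminus K$. Then $x\in Z_1$, and we let $u$ be its partner in $Z_1$. Suppose that $u\notin K$, so that $u\in X_1$. Since $\varphi_1=\varphi$ is injective on $Y_1\setminus K$, we have $u\in W^*$, and therefore $u\in Z_2$. Let $v$ be the partner of $u$ in $Z_2$. Then
\[
\varphi_2(v)=\varphi_2(u)=\varphi_1(u)=\varphi_1(x)=\varphi(x).
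\]
We claim that $v\in K$. If not, then $v\in X_2=W^*\cup Y_2$. If $v\in Y_2$, then $\varphi(v)=\varphi_2(v)=\varphi(x)$, contrary to injectivity. If $v\in W^*$, then $v\in Z_1$ and $\varphi_1(v)=\varphi_2(v)$, so $x,u,v$ are three distinct elements of $Z_1$ with the same label. Both cases are impossible, and the claim follows.

Thus, for every $x\in Y_1$, the sequence $x,u,v$ reaches $K$ at its first, second or third term. The maps $x\mapsto u$ and $x\mapsto v$ are injective where they are defined. Hence
\[
46r=|Y_1|\le3|K|\le45r,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Apply Lemma~\ref{lem:reduction} to $T$, $F$ and $e$. For large $n$, it gives $t=\lfloor n^\gamma\rfloor$ and an $n$-vertex $k$-graph $H$ with $R_k(H-e)=n$. Take $m=\lfloor2^{-\ell}t^{1/2^h}\rfloor$. By Lemma~\ref{lem:dense}, every $t$-subset of $\Omega_0$ contains a member of $\mathcal B$. By Lemma~\ref{lem:rigid}, $\mathcal B$ does not support $F$. Therefore
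\[
R_k(H)>|\Omega_0|=\tw_h(m)\ge\tw_h(n^c)
\]
for $c=\gamma/2^{h+1}$ and all sufficiently large $n$. Each $k$ allows only finitely many values of $h$, so $c$ may be taken to depend on $k$ alone.
\end{proof}

\section{Proof of Theorem \ref{thm:five}}
We first prove a rigidity lemma for tournaments. For disjoint vertex sets $A$ and $B$, write $A\to B$ if every arc between them is directed from $A$ to $B$.

\begin{lemma}\label{lem:tournament}
For every $k\ge3$ there is an integer $s$ with the following property. Let $A,B,C$ be disjoint vertex sets in a tournament, each of size at least $s$. Suppose that no $k$-subset of $A\cup B\cup C$ meeting all three sets is transitive. Then $A\to B\to C\to A$ or $A\to C\to B\to A$.
\end{lemma}

\begin{proof}
If $s$ is large enough, Ramsey's theorem and its bipartite version give transitive sets $A'\subseteq A$, $B'\subseteq B$ and $C'\subseteq C$, each of size $3k$, such that all arcs between any two of them have the same direction. Their union is not transitive. After reversing all arcs if necessary, we may therefore assume that $A'\to B'\to C'\to A'$.

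Every $a\in A$ has fewer than $k$ out-neighbors in $C'$. Otherwise $k-2$ of them, together with $a$ and a vertex of $B'$, would form a transitive $k$-set. In the same way, using a vertex of $A'$, every $b\in B$ has fewer than $k$ in-neighbors in $C'$.

Thus, for any $a\in A$ and $b\in B$, at least $k$ vertices $z\in C'$ satisfy $b\to z\to a$. If $b\to a$, then $a$, $b$ and $k-2$ of these vertices form a transitive $k$-set. Hence $A\to B$. By cyclic symmetry, $B\to C$ and $C\to A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $s$ be given by Lemma~\ref{lem:tournament}, and choose $d$ with $2^d\ge k$. Define a $3$-graph $T$ on $\{0,1,2\}^d\times[s]$ as follows. Three vertices form an edge if there is a string $p$ such that their first coordinates begin with $p0$, $p1$ and $p2$, respectively. Then $T$ is iterated.

Let $e$ be a set of $k$ vertices whose first coordinates are distinct strings in $\{0,1\}^d$. Let the edges of $F$ be $e$ and all $k$-subsets of $V(T)$ that contain an edge of $T$. Since $k\ge5$, Lemma~\ref{lem:reduction} applies with $\ell=3$. For large $n$, it gives $t=\lfloor n^\gamma\rfloor$ and an $n$-vertex $k$-graph $H$ with $R_k(H-e)=n$.

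In a random tournament on $N=\lfloor2^{(t-1)/2}\rfloor$ vertices, the expected number of transitive $t$-sets is less than $N^t2^{-\binom t2}\le1$. So some such tournament has no transitive $t$-set, as observed by Erd\H{o}s and Moser~\cite{EM}. Let $\mathcal B$ be the family of its cyclic triangles. A vertex set contains a member of $\mathcal B$ exactly when it is not transitive. In particular, every $t$-set contains one.

Suppose that $\mathcal B$ supports $F$, and identify $V(F)$ with its image. For each string $p$ of length less than $d$, Lemma~\ref{lem:tournament} applies to the three sets of vertices whose first coordinates begin with $p0$, $p1$ and $p2$. Hence all arcs between any two of these sets have the same direction.

Take three vertices of $e$, and let $p$ be the longest common prefix of their first coordinates. These coordinates are binary, so two of the vertices lie in one of the three sets belonging to $p$, and the third lies in another. The three vertices therefore do not form a cyclic triangle. Thus $e$ contains no member of $\mathcal B$, a contradiction.

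By Lemma~\ref{lem:reduction}(b), we obtain $R_k(H)>N\ge2^{n^{\gamma/2}}$ for all sufficiently large $n$.
\end{proof}

\section{Concluding remarks}
Isolated vertices serve only to make $R_k(H-e)$ exactly $n$. Let $J=G\sqcup(F-e)$, and let $H$ consist of $G\sqcup F$ and $M-1$ further disjoint copies of $J$. Then $H$ has $n=M|V(J)|$ vertices, and neither $H$ nor $H-e$ has an isolated vertex. Choose $M$ minimal with $n\ge R_k(J)$. Every coloring of $K_{3n}^{(k)}$ contains $2M-1$ disjoint monochromatic copies of $J$, found greedily, and $M$ of them have the same color. Hence $R_k(H-e)\le3n$, while the lower bounds keep the same form.

Theorems~\ref{thm:tower} and~\ref{thm:five} leave the first part of Question~\ref{q} open for $k\in\{3,4\}$, and they say nothing about Wigderson's conjecture for graphs. Our upper bound needs $k\ge2\ell-1$, so these uniformities would force $\ell=2$. A graph $\mathcal B$ that does not support a fixed $F$ has bounded clique number, and if it also has no independent $t$-set, then it has only polynomially many vertices. An exponential jump for $k\le4$ would therefore need a different construction.

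It also remains to determine the best constant in the linear bound on the height. In particular, can deleting one edge lower the Ramsey number of a $k$-graph from a tower of height $(1-o(1))k$ to a linear function of its order?

\end{document}
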